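\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathcal T}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\rk}{rk}
\numberwithin{table}{section}
\numberwithin{equation}{section}
\begin{document}
\title[Double octics with $h^{1,2}\le1$]
{An elementary classification of double octic Calabi--Yau threefolds with $h^{1,2}\le1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi--Yau threefold, double octic, arrangement of planes}
\subjclass[2020]{Primary: 14J32, Secondary: 14N20}

\begin{abstract}
We prove without a computer the theorem of Cynk and Kocel-Cynk that Meyer's list of double octic Calabi--Yau threefolds with $h^{1,2}\le1$ is complete, apart from four examples that cannot be realized over $\QQ$. The proof uses linear algebra and classical plane geometry.
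\end{abstract}
\maketitle

\section*{Introduction}

Take eight planes in $\PP^3$, no four through a line and no six through a point. The double cover of $\PP^3$ branched along them has a Calabi--Yau resolution, called a double octic (\cite{CSz}). Double octics with few moduli are a source of examples in the study of modularity (\cite{CM}) and of Picard--Fuchs operators (\cite{CvS2}).

Searching through planes with integer coefficients, C.~Meyer (\cite{Meyer}) found 11 rigid double octics and 63 one-parameter families. S.~Cynk and B.~Kocel-Cynk (\cite{CK}) proved that exactly four examples are missing. Their proof generates the possible incidences in Magma, reduces them modulo all permutations of the planes, and computes associated primes of ideals of minors in twelve variables. Their recent classification for arbitrary $h^{1,2}$ (\cite{CK2}) follows the same route. The related work of Corey and Luber (\cite{CL}) on eight points in $\PP^3$ also relies on a computer.

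We give a case analysis that can be checked by hand. An arrangement with a fivefold point is equivalent to a configuration of at most eight points in a plane, and Gale duality reduces triple lines to fivefold points. In the absence of both, one can usually remove a plane so that the other seven take one of three normal forms. Incidences are then linear conditions on the eighth plane. The few remaining arrangements are very regular. We only need an \emph{upper bound} for the number of types, because the bound turns out to equal the number of known examples. In particular, no case has to be matched with an entry of Meyer's list.

The tools are not new. For Gale duality see \cite{DO}. The reduction to the plane is the $\Delta$--$Y$ exchange of matroid theory (\cite{AO}), and the plane configurations are classical (cf.\ \cite{NY}). The faces of a cube serve as a normal form already in \cite{CM,CK}, and the involutions in Section~\ref{sec:reg} appear in the description of elliptic fibrations in \cite{CK}.

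\section{Double octics}

We work over $\CC$. An \emph{octic arrangement} consists of eight distinct planes $f_i=0$ as above. Its \emph{type} is the list of linearly dependent quadruples among $f_1,\dots,f_8$, up to renumbering. The ordered arrangements with exactly a given list, modulo projective transformations, form its \emph{realization space}. We use the same words for points in $\PP^2$, with triples in place of quadruples. A type is \emph{realized over $\QQ$} if all the $f_i$ can be chosen with rational coefficients.

We quote three facts. Here $X$ is the double octic, $l_3$ is the number of triple lines, and $p_k^j$ is the number of $k$-fold points lying on $j$ triple lines.
\begin{itemize}
\item[(F1)] $h^{1,2}(X)$ is the dimension of the realization space at the given arrangement (\cite{CvS}, see also \cite[\S2]{CM}).
\item[(F2)] $2(h^{1,1}-h^{1,2})=e(X)=40+4p_4^0+3p_4^1+16p_5^0+18p_5^1+20p_5^2+l_3$ (\cite{CSz}).
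\item[(F3)] Meyer's list contains 74 different types with $h^{1,2}\le1$ realized over $\QQ$, of which 11 are rigid (\cite[App.~A]{Meyer}).
\end{itemize}

If the incidences of a type define an irreducible variety, the realization space is an open subset of it, possibly empty. We count such a type as a \emph{rigid type} if the variety is a point, and as a \emph{family} if it is a curve. If the dimension is larger, we discard the type by (F1).

\begin{lemma}[Gale duality]\label{gale}
There is an involution on the types of octic arrangements that preserves realization spaces and exchanges triple lines with fivefold points.
\end{lemma}
\begin{proof}
Let $f_i^*$ be the restrictions of the coordinates of $\CC^8$ to the four-dimensional space of relations among the $f_i$. This construction is an involution up to projective equivalence, and
\[\rk(f_i^*)_{i\in I}=|I|-4+\rk(f_i)_{i\notin I}.\]
The octic conditions say that pairs have rank $2$, quadruples have rank at least $3$, and sextuples have rank $4$. They are therefore preserved, and triples of rank $2$ correspond to quintuples of rank $3$.
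\end{proof}

\section{Plane configurations}

\begin{lemma}\label{triples}
Consider at least five triples in $\{1,\dots,7\}$, any two sharing at most one element. After renumbering, they are $123,145,167$ together with
\[\mathrm{(I)}\ 257,347,356,\qquad \mathrm{(II)}\ 257,347,\qquad \mathrm{(III)}\ 246,357,\]
or together with $246,257,347,356$ (the Fano plane).
\end{lemma}
\begin{proof}
Some element lies in three triples, say $123,145,167$. The other triples are pairwise non-adjacent vertices of the cube $\{2,3\}\times\{4,5\}\times\{6,7\}$. If two of them are antipodal, there is no room for a third. Otherwise all have the same parity.
\end{proof}

Seven points of $\PP^2$ on three distinct lines $123,145,167$ can be written as $(0,0,1)$ and
\begin{equation}\label{heights}
(1,0,h_i)\ \ (i=2,3),\qquad (0,1,h_j)\ \ (j=4,5),\qquad (-1,-1,h_k)\ \ (k=6,7).
\end{equation}
Modulo shears and scaling there are three parameters, and $ijk$ is collinear iff $h_i+h_j+h_k=0$. So I is projectively unique, II and III depend on one parameter, and the Fano plane is impossible, as it forces $h_2=h_3$.

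\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|c|l|l|}
\hline
&lines&dim&symmetries&markings\\\hline
I&$123,145,167,257,347,356$&0&$(13)(46)$, $(246)(357)$&$\ul123$\\
II&$123,145,167,257,347$&1&$(23)(45)$, $(17)(35)$&$\ul123\sim\ul167,\ 1\ul67$\\
III&$123,145,167,246,357$&1&$(246)(357)$, $(23)(45)(67)$&$\ul123,\ \ul246$\\
IV&$4567,124,135,236$&1&$(12)(56)$, $(23)(45)$&$\ul124\sim\ul567,\ 56\ul7$\\\hline
V&I, $248$&1&$(24)(35)$, $(13)(57)$&$123^*,167,248$\\
VI&III, $258,348$&1&$(24)(35)$, $(23)(45)(67)$&$123^*,167,246,258$\\
VII&III, $258,368$&1&$(123)(487)$, $(23)(47)(56)$&$123^*,145$\\
VIII&III, $258,368,478$&0&$(123)(487)$, $(246)(357)$&$246$\\
IX&$5678,125,345,136,246,147,238$&0&$(14)(56)$, $(12)(34)(78)$&$125,147,567,678$\\
X&$5678,125,345,136,246,147$&1&$(14)(56)$, $(23)(56)$&$125,147,567^*,568,678$\\
XI&$5678,125,345,136,247,148$&1&$(14)(23)(67)$&$125,136,148,567,568,678$\\
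XII&$1234,1567,258,368,478$&1&$(234)(567)$, $(25)(36)(47)$&$123,258$\\\hline
\end{tabular}
\medskip
\caption{Seven and eight points in the plane. The last column is explained in Section~\ref{sec:five}.}\label{tab}
\end{table}

\begin{lemma}\label{plane}
Let $S\subset\PP^2$ consist of $n$ points, four of which are in general position, and let $d$ be the dimension of its realization space at $S$.
\begin{enumerate}
\item If $n=6$ and $d=0$, then $S$ is the set of vertices of a complete quadrilateral.
\item If $n\in\{7,8\}$ and $d\le1$, then $S$ appears in Table~\ref{tab}. The realization spaces are irreducible of the listed dimension, except that VIII has two conjugate realizations, defined over $\QQ(\sqrt{-3})$ and not over $\QQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
A line with $r\ge3$ points imposes $r-2$ equations. Their total number $w$ satisfies $w\ge 2n-8-d$. Let $m$ be a longest line, with $r\le n-2$ points. Any other line with $j\ge1$ points off $m$ contributes at most $j-1$, so
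\[w\le r-2+\tbinom{n-r}2.\]
In (1) this forces $r=3$. There are then at least four lines, and at most two through each point, which gives the quadrilateral. In (2) it forces $r\le4$.

\emph{Let $r=4$.} If $n=7$, equality holds. So the points off $m$ form a triangle whose sides pass through points of $S\cap m$. This is IV, with the point $7$ moving on $m$.

If $n=8$, the lines other than $m$ contribute at least $5$, so the four points off $m$ are not collinear. If three of them are collinear, the contribution is at most $2+3$. Equality gives XII, which is determined by the cross-ratio of $1,2,3,4$. Otherwise the four points form a quadrangle, and at least five of its sides pass through points of $S\cap m$. The three diagonal points are not collinear, so the numbers of sides through these four points are $(2,2,1,1)$, $(2,2,1,0)$ or $(2,1,1,1)$. We obtain IX, which is unique, X, where $8$ moves on $m$, and XI, where $m$ turns about $5$.

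\emph{Let $r=3$.} For $n=7$ apply Lemma~\ref{triples}. For $n=8$ there are at least seven lines, and at most three through each point. Let $8$ be a point on the fewest lines. If it lies on three, there are eight lines in all. Hence the other seven points always carry at least five lines and form I, II or III. The lines through $8$ correspond to disjoint pairs not yet joined by a line.

In I these pairs are $24,26,46$, and we get V. In II they form the triangles $246$ and $356$. Then $8$ lies on two lines, so $6$ does too, and up to symmetry the new lines are $248,368$. Removing $5$ instead of $8$ now leaves III.

In III the pairs form the hexagon $2,5,6,3,4,7$. Two or three disjoint edges give VI, VII or VIII, and the point $8$ is determined by the others. In \eqref{heights} take $h_2=h_4=h_6=0$, so that $h_3+h_5+h_7=0$. The lines $25,36,47$ are $z=h_5y$, $z=h_3(x-y)$, $z=-h_7x$. They are concurrent iff $h_3h_5+h_5h_7+h_7h_3=0$. Thus VIII, the M\"obius--Kantor configuration, is given by $(h_3:h_5:h_7)=(1:\omega:\omega^2)$, where $\omega$ is a primitive cube root of unity.
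\end{proof}

\section{Fivefold points and triple lines}\label{sec:five}

\begin{prop}\label{five}
The arrangements with $h^{1,2}\le1$ that have a fivefold point or a triple line belong to at most $6$ rigid types, $34$ families, and one further type $\mathrm A$.
\end{prop}
\begin{proof}
View the $f_i$ as points of the dual $\PP^3$. A triple line becomes three collinear points, and a fivefold point becomes a set $P$ of five points in a plane $\Pi$. Suppose that such a $P$ exists. We choose it subject to the following rule:
\begin{itemize}
\item[$(\dagger)$] if some two collinear triples share a point, then $P$ is the union of two such triples.
\end{itemize}
No four points of $P$ are collinear, so four of them are in general position. Call the remaining three points $a,b,c$.

If $a,b,c$ are collinear, their line meets $\Pi$ at a point $q\notin P$. The arrangement is determined by $P\cup\{q\}$ and the cross-ratio of $a,b,c,q$, which does not affect the type. So $P\cup\{q\}$ is as in Lemma~\ref{plane}(1). Its six points are equivalent, and we get one family.

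Otherwise the lines $ab,bc,ca$ meet $\Pi$ in a set $Q$ of three distinct points on a line $\ell$. Represent $a,b,c$ by vectors with the same value of an equation of $\Pi$. Then $Q$ is represented by $a-b$, $b-c$, $c-a$. Conversely, three distinct collinear points have representatives with sum zero, unique up to a common factor. So $Q$ determines $a,b,c$ up to a transformation fixing $\Pi$ pointwise. For $p,p',p''\in P$:
\begin{itemize}
\item $a,b,c,p$ are coplanar iff $p\in\ell$;
\item $a,b,p,p'$ are coplanar iff $a-b,p,p'$ are dependent;
\item $a,p,p',p''$ are coplanar iff $p,p',p''$ are collinear.
\end{itemize}
Hence the arrangement has the same realization space as $S=P\cup Q$. At most two points of $P$ lie on $\ell$, so $|S|\ge6$.

If $|S|=6$, two sides of the triangle $abc$ carry collinear triples. By $(\dagger)$, $P$ consists of two lines $123,145$, and is projectively unique. We may assume that $\ell$ is the line $24$. The third point of $Q$ either moves on $\ell$ or lies on the line $35$. This gives one family and one rigid type.

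If $|S|\ge7$, then $S$ appears in Table~\ref{tab}. The type of the arrangement is fixed by a \emph{marking} of $S$: the collinear triple $Q$, in which for $|S|=7$ we underline the point that also belongs to $P$. The last column of the table lists all markings modulo the given symmetries, with the following omissions.
\begin{itemize}
\item For $12\ul4$ in IV and $234$ in XII, four points of $P$ are collinear.
\item For $1\ul23$ in I, II, III and $\ul456$ in IV, $P$ has only one collinear triple, and it contains the underlined point. This violates $(\dagger)$.
\end{itemize}

Markings joined by $\sim$ give the same type. Indeed, let the underlined point lie on $ab$. Then $S$ is the projection of the other seven points from $c$, so it describes the coplanar quadruples containing $c$. For both markings, these seven points have the collinear triples $123,145,167$ (in II) or $124,135,567$ (in IV). Four of the seven are coplanar iff they contain one of these triples or lie in the union of two that meet.

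Let A be the type given by VIII. The rest of the table gives $5$ rigid types and $28$ families, so we have $6$ rigid types and $30$ families so far.

By Lemma~\ref{gale}, the types with a triple line and no fivefold point are dual to those above that have no triple line. This means that $|S|=8$ and $P$ has no collinear triple. These are the four starred markings, which add four families.
\end{proof}

\section{The eighth plane}\label{sec:eighth}

From now on $h^{1,2}\le1$, and there are no triple lines or fivefold points. Call a quadruple of planes with a common point a \emph{block}. Two blocks share at most two planes. Each block imposes one equation on the nine moduli of eight planes, so there are at least eight blocks.

\begin{prop}\label{eighth}
The arrangements in which some plane is missed by at least five blocks belong to at most $5$ rigid types, $24$ families, and three further types $\mathrm B$, $\mathrm C$, $\mathrm D$.
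\end{prop}

The proof occupies this section. Given such a plane, take the complements, among the other seven planes, of the blocks that miss it. These triples satisfy Lemma~\ref{triples}, and we say that the plane is \emph{of kind} I, II or III accordingly. We exclude the Fano plane in a moment. Choose plane $8$ of kind I if possible, and otherwise of kind II if possible. Let $\TT$ be the set of triple points of the first seven planes that lie on plane $8$. Two members of $\TT$ share at most one index, and $|\TT|\ge3$ for kinds II and III.

Except for kind III, we have the blocks $2345,2367,4567,1256,1346$. Scale the forms so that $f_2+f_3+f_4+f_5=0$. Then $f_7\in\langle f_2+f_3,f_6\rangle$ and $f_1\in\langle f_2+f_5,f_6\rangle$. So there are coordinates in which
\begin{equation}\label{normal}
\begin{gathered}
f_2=x+y+z,\quad f_3=x-y-z,\quad f_4=z-x-y,\quad f_5=y-x-z,\\
f_6=t,\quad f_7=t-px,\quad f_1=t-qy,\quad f_8=t-ax-by-cz.
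\end{gathered}
\end{equation}
Here $pq\ne0$, and $(a:b:c:p:q)$ is a complete projective invariant. The quadruple $1357$ is a block iff $p=q$, and $1247$ is a block iff $p=-q$. This excludes the Fano plane, and shows that for kind I the seven planes are projectively unique.

\subsection{Kind I}
By uniqueness we may take the seven planes to be
\[x_1,\quad x_2,\quad x_3,\quad x_4,\quad x_1+x_2-x_3-x_4,\quad x_1-x_2+x_3-x_4,\quad x_1-x_2-x_3+x_4.\]
They have six fourfold points $e_i+e_j$ and eleven triple points $e_i$, $e_i-e_j$, $\sum e_i$. The possible conditions on $f_8=\sum g_ix_i$ are therefore $g_i=0$ (for at most one $i$), $g_i=g_j$, and $\sum g_i=0$. Up to permutation they define five lines
\[(u,u,u,v),\quad(u,u,v,v),\quad(0,u,u,v),\quad(0,u,v,-u-v),\quad(u,u,v,-2u-v)\]
and five points
\[(1,1,1,1),\quad(0,1,1,1),\quad(1,1,1,-3),\quad(0,1,1,-2),\quad(1,1,-1,-1).\]
The last point repeats a plane. We get \emph{four rigid types and five families}.

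\subsection{Kind II}
Now $p\ne\pm q$. There are fifteen triple points. Twelve are listed here, with the condition for lying on plane $8$:
\begin{equation}\label{cond}
\begin{array}{lll}
123:\ q=b-c,\qquad&257:\ p=a-c,\qquad&246:\ a=b,\\
145:\ q=b+c,&347:\ p=a+c,&356:\ a=-b,\\
124:\ q=b-a,&247:\ p=a-b,&167:\ c=0,\\
135:\ q=a+b,&357:\ p=a+b,&127:\ pq=(a-c)q+(b-c)p.
\end{array}
\end{equation}
We work modulo the symmetries $(23)(45)$ and $(17)(35)$. Under them the other three points $137,147,157$ are equivalent to $127$. Each of the planes $1,7$ is already missed by three blocks, and no plane is of kind I. So \emph{at most two members of $\TT$ miss $1$, and at most two miss $7$}.

\smallskip
\emph{(a) $167\in\TT$.} Then $c=0$, and $ab\neq0$ as there is no triple line. The conditions $123$ and $145$ coincide, and so do $257$ and $347$. If all four hold, no further condition can, and
\[\TT=\{167,123,145,257,347\}.\]
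If just one pair holds, say $123,145$, the other members contain $7$. The conditions $247,357$ together give $b=0$, and without either of them there are two parameters. So $\TT=\{167,123,145,247\}$. If neither pair holds, then $\TT=\{167,24i,35j\}$ with $i,j\in\{1,6,7\}$, and $i\ne j$ because $ab\ne0$. So $\TT$ is $\{167,124,356\}$ or $\{167,124,357\}$. All the equations are linear, and we get four families.

\smallskip
\emph{(b) No member contains both $1$ and $7$.} As $c\ne0$, two members through $1$ can only be $124,135$. In that case the others contain $7$, and $\TT=\{124,135,257\}$. Two members through $7$ are symmetric to this.

Otherwise $\TT$ consists of one triple through $1$, one through $7$, and one of $246,356$. At most two members contain $24$ or $35$, so we may assume $123\in\TT$, and that the triple through $7$ is $257$ or $247$. The conditions $123,257,246$ give $p=q$. This leaves $\{123,257,356\}$ and $\{123,247,356\}$. The equations are again linear, and we get three families.

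\smallskip
\emph{(c) $127\in\TT$.} Then $167\notin\TT$, and we put $c=1$. The other members are among $145,347,246,135,356,357$, with at most one of the last three. If neither $145$ nor $347$ occurs, we get two families:
\begin{align*}
\{127,246,135\}:&\quad a=b,\quad q=2a,\quad p(a+1)=2a(a-1),\\
\{127,246,356\}:&\quad a=b=0,\quad pq+p+q=0.
\end{align*}
Otherwise we may assume $145\in\TT$. This excludes $135$, and gives $q=b+1$ and $2p=(a-1)(b+1)$. The remaining conditions define four irreducible curves, hence four families:
\[347:\ (a-1)(b-1)=4,\qquad 357:\ (a-3)(b-1)=4,\qquad 246:\ a=b,\qquad 356:\ a=-b.\]
We check which two can hold together. The triple $357$ shares two indices with $347$ and with $356$. The pair $347,246$ gives $p=q$, and the pair $246,356$ gives three members missing $7$. Two disjoint pairs remain, and they define the types
\[\mathrm B:\ 347,356,\quad a=-b=\pm\sqrt{-3};\qquad\qquad \mathrm C:\ 357,246,\quad a=b=2\pm\sqrt5.\]

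Finally, the permutation $(1463)(78)$ maps the eight blocks for $\TT=\{127,145,246\}$ onto those for $\TT=\{123,247,356\}$. So kind II gives B, C and at most $4+3+6-1$, that is, \emph{twelve families}.

\subsection{Kind III}
The blocks $2345,2367,4567$ show that $\langle f_2,f_3\rangle$, $\langle f_4,f_5\rangle$, $\langle f_6,f_7\rangle$ meet pairwise. They span $\CC^4$, so they share a form, whose zero plane we send to infinity. The six planes become the faces $x_i=0$, $x_i=1$ of a cube, with indices modulo $3$. Plane $1$ passes through the vertices $000$ and $111$. Thus planes $1$ and $8$ are
\[u\cdot x=0\quad\text{and}\quad g\cdot x=1,\qquad\text{where } u_1+u_2+u_3=0,\quad u_1u_2u_3\ne0.\]
The triple points are the other six vertices and the nine points $M_{ij}$ in which plane $1$ meets the faces $x_i=0$ and $x_j=1$ (at infinity if $i=j$). With the cross product $h=g\times u$, the conditions for the latter to lie on plane $8$ are
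\begin{equation}\label{cross}
M_{ii}:\ h_i=0,\qquad M_{i,i+1}:\ h_i=u_{i+2},\qquad M_{i,i+2}:\ h_i=-u_{i+1}.
\end{equation}
The only constraint on $h$ is $u\cdot h=0$, and $h$ determines $g$ up to adding a multiple of $u$.

Two points $M_{ij}$ in $\TT$ differ in both indices. Two vertices in $\TT$ are not adjacent. They do not span the diagonal of a face either, since plane $1$ would then be of kind I or II. So $\TT$ contains two antipodal vertices, one vertex, or none.

\smallskip
\emph{(a) Two vertices, say $100$ and $011$.} They exclude $M_{12},M_{13},M_{21},M_{31}$. Write $u=(-1,s,1-s)$ and $g=(1,r,1-r)$, so that $h=(r-s,\,r+s-2,\,r+s)$. The conditions are
\[M_{11}:\ r=s,\qquad M_{22}:\ r+s=2,\qquad M_{33}:\ r+s=0,\qquad M_{23},M_{32}:\ r+s=1.\]
The second and third are symmetric, so there are three families. As $s\ne0,1$, the only intersection is $r=s=\frac12$, which gives one rigid type.

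\smallskip
\emph{(b) One vertex, say $100$.} Then $g_1=1$, and $M_{21},M_{31}$ are excluded. The conditions $M_{23},M_{32}$ together give $g_2+g_3=1$, which is a second vertex.

Two conditions $M_{ii}$ give $h=0$, so that planes $1$ and $8$ are parallel. With $x_1=0,1$ and $x_3=0,1$ they then bound a parallelepiped. The plane $x_2=0$ contains the diagonal $000,100$ of one of its faces, so the plane $x_2=1$ is of kind I or II, a contradiction.

Up to exchanging $x_2$ and $x_3$, the remaining possibilities are
\[\{M_{11},M_{23}\},\qquad\{M_{12},M_{23}\},\qquad\{M_{12},M_{33}\}.\]
In each of them $u$ determines $h$, and then $g$. We get three families.

\smallskip
\emph{(c) No vertex.} Then $\TT=\{M_{i,\pi(i)}\}$ for a permutation $\pi$. For each $u$ with $u\cdot h=0$, plane $8$ moves in a pencil. If $\pi$ is the identity, $u$ is arbitrary and there are two parameters. For $\pi=(23)$ we get $u_2=u_3$ and one family. For $\pi=(123)$ we get $u_1u_2+u_2u_3+u_3u_1=0$, that is, $u=(1:\omega:\omega^2)$. This is type D.

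Kind III thus gives D, \emph{one rigid type and seven families}. Adding up the three kinds proves Proposition~\ref{eighth}.\qed

\section{Regular arrangements}\label{sec:reg}

Suppose that every plane is missed by at most four blocks. Each block misses four planes, so there are exactly eight blocks, and each plane lies in four of them. Call such an arrangement \emph{regular}. No block can be a local consequence of the other seven, since that would leave two parameters.

\begin{prop}\label{reg}
The regular arrangements with $h^{1,2}\le1$ belong to at most $5$ families.
\end{prop}
\begin{proof}
\emph{Case 1: two blocks are disjoint}, say $1234$ and $5678$. Their spans meet in a two-dimensional space $V$, which contains no $f_i$. After scaling, $f_i=x+\alpha_i$ for $i\le4$ and $f_i=y+\alpha_i$ for $i\ge5$, with $\alpha_i\in V$. So the arrangement amounts to two quadrangles in the plane $V$, each up to translation and homothety, and both up to $GL(V)$. Neither has three collinear vertices. Each of the six other blocks says that a side of the first quadrangle is parallel to a side of the second. Every vertex occurs in three of these blocks, so opposite sides occur equally often.

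Suppose that a side occurs twice, say in $1256,1278$. Then $34$ also occurs twice. It does not occur in $3456,3478$, as the last parallelism would follow from the other three. So we may assume that it occurs in $3457,3468$. The last two blocks are disjoint, and adjacent sides are not parallel, so up to renumbering they are $1358,2467$. With respect to this new disjoint pair no side occurs twice.

We may therefore assume that each side occurs once. The six blocks then give six distinct directions in $\PP^1=\PP(V)$. By Desargues' involution theorem, the directions of opposite sides of a quadrangle are exchanged by an involution of $\PP^1$. Let $\sigma,\tau$ be the two involutions. An involution is determined by two of its pairs. So if $\sigma$ and $\tau$ paired the directions alike, five parallelisms would imply the sixth. Two possibilities remain.
\begin{itemize}
\item They have one common pair. Put it at $0,\infty$. Then $\tau\sigma(z)=-z$, and the directions are $0,\infty,\pm1,\pm s$.
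\item Their pairs are the alternate edges of a hexagon. Then $\tau\sigma$ has order three, and the directions can be taken to be $\omega^j$ and $\omega^js$, $j=0,1,2$.
\end{itemize}
Three labelled pairs of opposite sides can be assembled into a quadrangle in two combinatorial ways: a fixed choice of one side from each pair forms either a triangle or a star. This gives four choices for the two quadrangles. Both are switched at once by relabelling, namely by exchanging the common pair, or by reflecting the hexagon in an axis through the midpoints of two edges. So each possibility gives at most two types. The directions determine both quadrangles, so each realization space is a subset of the $s$-line, of dimension at least $9-8$ everywhere. We get at most four families.

\smallskip
\emph{Case 2: no two blocks are disjoint.} The intersections of a block with the other seven have total size $12$. So exactly two of them have size $1$, and the rest have size $2$. Join two blocks when they share one plane. The resulting graph is a union of cycles.

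Encode a block by the vector $r\in\{\pm1\}^8$ equal to $1$ on its planes. Then $r\cdot r=8$, and for two different blocks $r\cdot r'$ is $-4$ if they are joined and $0$ otherwise. The sum over a cycle therefore has norm zero. So each plane lies in half the blocks of each cycle, and the cycle lengths are $4,4$ or $8$.

\emph{Lengths $4,4$.} The first cycle can be numbered $1456,1278,2356,3478$. The quadruples meeting each of these twice are $1234$, $5678$, $13ij$ and $24ij$, with $i\in\{5,6\}$, $j\in\{7,8\}$. So we may take the second cycle to be $1357,2458,1368,2467$. In the basis $f_1,\dots,f_4$ the other forms have non-zero coefficients, and each block says that a $2\times2$ minor vanishes. Up to scaling, the solutions are
\[f_5=(1,1,1,1),\quad f_6=(1,s,s,1),\quad f_7=(u,1,su,1),\quad f_8=(su,s,su,1).\]
There are two parameters, so this type is discarded.

\emph{Length $8$.} Index the cycle by $\mathbb Z/8$ and write $r_i=w_{i+1}-w_i$ with $\sum w_i=0$. Then $|w_i-w_j|^2=8$ for all $i\ne j$, so the $w_i$ form a regular simplex. The matrix $W$ with rows $w_i$ has zero row and column sums, and $WW^T=4I-\frac12J$, where $J$ is the all-ones matrix. Hence $\frac12W+\frac18J$ is orthogonal, and also $W^TW=4I-\frac12J$.

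Each column of $W$ is thus a closed walk with steps $\pm1$, mean zero and sum of squares $\frac72$. A walk on two values has sum of squares $2$, and a walk on four or more values has at least $\frac92$. A walk on three values that takes the top one $k$ times has $4-\frac12(k-2)^2$. So $k=1$ or $3$, and each column is, up to sign, a cyclic shift of
\[(1,0,-1,0,-1,0,-1,0)+\tfrac14(1,\dots,1).\]
Distinct shifts have scalar product $-\frac12$, and so do distinct columns. Hence the columns are the eight shifts, all with the same sign. Reading off the steps, we can number the planes by $\mathbb Z/8$ so that the blocks are the translates of $\{0,1,4,6\}$.

Use the basis $f_0,f_2,f_4,f_6$. After scaling, the blocks $0146,0236,0245,2467$ give
\[f_1=(1,0,a,1),\quad f_3=(1,u,0,b),\quad f_5=(1,c,v,0),\quad f_7=(0,1,1,1).\]
The blocks $1257,1347,0357,1356$ become
\[a=v+1,\qquad b=u+1,\qquad v=c(u+1),\qquad u=c(v+1).\]
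Thus $(u-v)(1+c)=0$. If $c=-1$, then $f_1-f_5=f_7$, which is a triple line. So $u=v$ and $c=u/(u+1)$. This is the fifth family.
\end{proof}

\section{Results}

\begin{theorem}
Meyer's list of octic arrangements with $h^{1,2}\le1$ realized over $\QQ$ is complete, and each of its $74$ types has an irreducible realization space. There are exactly four other types with $h^{1,2}\le1$. None of them can be realized over $\QQ$. Each has a realization space with two conjugate components, and their invariants are
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
&\mathrm A&\mathrm B&\mathrm C&\mathrm D\\\hline
\text{field}&\QQ(\sqrt{-3})&\QQ(\sqrt{-3})&\QQ(\sqrt5)&\QQ(\sqrt{-3})\\
h^{1,1}&46&38&38&37\\
h^{1,2}&0&0&0&1
\end{array}\]
\end{theorem}
\begin{proof}
We first check that the four types exist, and compute their Hodge numbers by (F1) and (F2).

Type A comes from VIII with $Q=246$. Its equation is
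\[zt(t+x)(t-y)(x+z)(y+\omega z)(x+y-\omega^2z)(\omega x-\omega^2y-z)=0.\]
The only collinear triple in $P$ is $357$, and each of the six lines other than $246,357$ gives a fourfold point. So $l_3=p_5^1=1$, $p_4^1=3$, $p_4^0=6$ and $e=92$.

Types B and C are given by \eqref{normal} with $c=1$ and $(a,b,p,q)$ equal to
\[(\sqrt{-3},\,-\sqrt{-3},\,1+\sqrt{-3},\,1-\sqrt{-3}),\qquad(2+\sqrt5,\,2+\sqrt5,\,4+2\sqrt5,\,3+\sqrt5).\]
Plane $8$ avoids the fourfold points $(0:0:0:1)$, $(0:1:\pm1:0)$, $(1:0:\pm1:0)$ of the other seven. It satisfies exactly four of the conditions \eqref{cond}. It contains $127$ but not $167$, so it misses $137,147,157$. Hence $p_4^0=9$ and $e=76$.

Type D is given by
\[xyz(x-t)(y-t)(z-t)(x+\omega y+\omega^2z)\bigl(z-\omega y-t+\lambda(x+\omega y+\omega^2z)\bigr)=0.\]
The axis of the pencil lies in plane $1$ and avoids the vertices $000,111$. By \eqref{cross} it contains $M_{12},M_{23},M_{31}$ and no other $M_{ij}$. So for general $\lambda$ we have $p_4^0=8$ and $e=72$.

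All our normal forms are reached by linear algebra over the field of coefficients of the planes. The parameters $h_5/h_3$ for A, $a/c$ for B and C, and $u_2/u_1$ for D are irrational. So these four types are not realized over $\QQ$.

By Propositions~\ref{five}, \ref{eighth} and~\ref{reg}, there are besides them at most $6+5=11$ rigid types and $34+24+5=63$ families, each with an irreducible realization space. By (F3), Meyer's list already contains $74$ different types other than A, B, C, D. Hence it contains them all.
\end{proof}

The value $h^{1,1}=36$ given for D in the December 2016 version of \cite{CK} is a misprint, since $e=72$ and $h^{1,2}=1$. The value $37$ agrees with \cite{CK2}, where D is No.~454.

\end{document}
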